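\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{lwp}{Local well-posedness}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\Pb}{\bar P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\allowdisplaybreaks

\begin{document}

\title[Cubic lifespan for water waves with a vortex pair]
{A short proof of the cubic lifespan for 2d water waves with a vortex pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Q.~Su's theorem that symmetric deep water gravity
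waves of size $\ep$ above a descending vortex pair exist for a time
$\delta_0\ep^{-2}$. In the Riemann mapping variable we find a first order
system whose quadratic terms are invisible to the energy, and we locate the
vortices by a single differential equation. We also show that the Lagrangian
displacement of the interface is $O(\ep+x_0^2)$, where $2x_0$ is the initial
distance between the vortices. The term $x_0^2$ is absent from the original
statement, and we prove that it cannot be omitted.
\end{abstract}

\maketitle

\section{Introduction}

We consider an incompressible inviscid fluid of unit density, which fills a
planar region $\Omega(t)$ of infinite depth below a free interface
$\Sigma(t)$. Gravity is $(0,-1)$, there is no surface tension, and the pressure
vanishes on $\Sigma(t)$. The vorticity is
$\lambda\delta_{z_1(t)}-\lambda\delta_{z_2(t)}$, and each vortex is carried by
the flow with its own singular field removed. When the configuration is mirror
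symmetric and $\lambda<0$, the pair propels itself away from the interface. Su
\cite{Su} proved that small waves then persist on the cubic time scale. Our aim
is an elementary proof of this result.

\subsection{Historical results}

\subsubsection{Irrotational waves}
Wu \cite{Wu97} solved the local problem in the Riemann mapping variable. In
\cite{Wu09} she removed the quadratic terms by changing both the unknown and
the coordinate, which gives a lifespan $\ep^{-2}$, and almost global existence
for localized data. Global solutions were constructed in \cite{IP,AD}. Hunter,
Ifrim and Tataru \cite{HIT} proved the cubic lifespan with modified energies in
holomorphic coordinates. In the same coordinates, Wu \cite{Wu20} built energies
from the projected material derivatives of the complex potential.

\subsubsection{Waves with vorticity}
Constant vorticity is treated in \cite{IT}. For point vortices, \cite{Su}
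contains the local theory and the long time theorem. The proof of the latter
follows \cite{Wu09}: it estimates two second order equations whose terms are
singular integrals on the moving curve. Wan \cite{Wan} obtained a counterpart
for capillary waves by paradifferential normal forms. L.~Su, Q.~Su and Wang
\cite{SSW} proved global existence for localized data and a sufficiently deep
pair, without symmetry, again in the framework of \cite{Wu09}.

\subsection{Governing equation for the free boundary}
Identify $\mathbb R^2$ with $\mathbb C$. Throughout we assume:
\begin{itemize}
\item[(A1)] $\lambda<0$, $z_1=-x+iy$ and $z_2=x+iy$ with $x>0$, and the domain
and the velocity field are symmetric about the imaginary axis.
\end{itemize}
The conjugate of the velocity is $F+V$, where $F$ is holomorphic in
$\Omega(t)$ and
\begin{equation}\label{V}
V(z,t)=\frac{i\lambda x}{\pi(z-z_1)(z-z_2)} .
\end{equation}
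In a Lagrangian parametrization $z(\al,t)$ of $\Sigma(t)$ the equations are
\begin{equation}\label{lag}
z_{tt}+i=i\mathfrak a z_\al,\qquad \bar z_t=f+p,\qquad
\dot z_2=\overline{F(z_2,t)}-iv,\qquad v:=\frac{|\lambda|}{4\pi x},
\end{equation}
with $\mathfrak a$ real, $f=F(z,t)$ and $p=V(z,t)$. We write $x_0=x(0)$ and
$v_0=v(0)$. The solution and its lifespan are defined by the following result,
which is the only one that we take from \cite{Su}.

\begin{lwp}[{\cite[Theorem 2]{Su}}]
Let $s\ge4$. Compatible data with
$(|D|^{1/2}(z-\al),z_t,z_{tt})\in H^s\times H^{s+1/2}\times H^s$, with a
chord-arc parametrization and with $\inf\mathfrak a|z_\al|>0$, generate a
unique solution, continuous in this space on a maximal interval $[0,T^*)$. If
$T^*<\infty$, then one of the following is unbounded on $[0,T^*)$:
$\norm{(z_t,z_{tt})}_{H^s\times H^s}$, the chord-arc constants,
$(\inf\mathfrak a|z_\al|)^{-1}$, $|z_1-z_2|^{-1}$, $\dist(z_j,\Sigma)^{-1}$.
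\end{lwp}

By uniqueness, (A1) propagates in time. We denote by $Z(\cdot,t)$ the conformal
map of the lower half plane onto $\Omega(t)$ such that $Z_\al\to1$ at infinity
and $Z(-\bar w)=-\overline{Z(w)}$.

\subsection{The main results}
As in \cite{Su}, $s\ge4$ is an integer. At $t=0$ we assume:
\begin{itemize}
\item[(A2)] $\norm{(|D|^{1/2}(z-\al),f,f_t)}_{H^s\times H^{s+1/2}\times H^s}\le\ep$
and $\lambda^2+|\lambda|x_0\le\ep$;
\item[(A3)] $v_0\ge\ep$, $x_0\le 1/100$ and $\dist(z_j,\Sigma)\ge1$.
\end{itemize}

\begin{theorem}[Long time behavior]\label{main}
There is an absolute constant $\delta_0>0$, and for each $s$ there are
$\ep_0,C_s>0$, such that (A1)--(A3) with $0<\ep\le\ep_0$ imply
$T^*>\delta_0\ep^{-2}$. For $0\le t\le\delta_0\ep^{-2}$,
\begin{equation}\label{mainbound}
\norm{(|D|^{1/2}(Z-\al),f,f_t)}_{H^s\times H^{s+1/2}\times H^s}\le C_s\ep ,
\end{equation}
and $x_0/2\le x\le2x_0$, $\dist(z_j,\Sigma)\ge(1+v_0t)/5$.
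\end{theorem}

\begin{remark}
The hypotheses of \cite[Theorem 3]{Su} imply ours. They require
$\lambda^2+|\lambda|x_0\le c_0\ep$ with $c_0=((s+12)!)^{-2}$, and
$|\lambda|/x_0\ge200\pi\ep$. Hence $v_0\ge50\ep$ and $x_0^2\le c_0/(200\pi)$.
As in \cite{Su}, the speed $v_0$ may be arbitrarily large.
\end{remark}

In \eqref{mainbound}, $f$ and $f_t$ are measured in Lagrangian coordinates and
the position in conformal ones. In \cite{Su} the bound is stated with $z-\al$
in place of $Z-\al$, but the energy estimates there concern a relabelled curve,
for which \eqref{mainbound} gives the same bound (Remark~\ref{zeta}). For $z$
itself the statement needs a correction, because the sinking pair drags the
particles along the surface.

\begin{theorem}[Lagrangian drift]\label{drift}
\begin{itemize}
\item[(1)] In Theorem~\ref{main} we also have, for $0\le t\le\delta_0\ep^{-2}$,
\[
\norm{|D|^{1/2}(z-\al)}_{H^s}\le C_s(\ep+x_0^2).
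\]
\item[(2)] Fix $x_0>0$ with $x_0^2\le c_0/(400\pi)$. Take $z(\al,0)=\al$,
$f(\cdot,0)=0$, $y(0)=-1$ and $\lambda=-200\pi\ep x_0$. For small $\ep$ these
data satisfy the hypotheses of \cite[Theorem 3]{Su}, and
$|z_\al(0,\ep^{-1})-1|\ge cx_0^2-C_s\ep$ with an absolute constant $c>0$.
\end{itemize}
\end{theorem}

So the estimate of \cite{Su} holds as stated when $x_0^2\lesssim\ep$. In
general it needs the term $x_0^2$, and with this term it is true.

\subsection{Strategy of proof}

\subsubsection{The waves}
Let $P$ be the holomorphic projection and $D_t=\partial_t+b\partial_\al$ the
material derivative in the conformal variable. Our unknowns are
$\eta=P(|Z_\al|^{-2}-1)$ and $\theta$, which is $Pb$ minus the field of the
image vortices. With $X=|Z_\al|^{-2}\partial_\al$ and a real coefficient
$A\approx1$, they satisfy
\[
D_t\theta+iA\eta\approx0,\qquad D_t\eta-X\theta\approx0 .
\]
The errors lose no derivatives. Apart from vortex terms, which are integrable
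in time, they are either cubic, or quadratic and antiholomorphic. The latter
are nearly orthogonal to the unknowns. Since $[D_t,X]$ has a quadratic
coefficient, all higher estimates follow by applying $X^k$. We need no singular
integrals on curves, layer potentials, paraproducts or normal form corrections
to the energy. Every multilinear estimate comes from Young's inequality.

\subsubsection{The vortices}
The waves move $z_2$ at a speed which may be comparable to $v_0$. They do not,
to first order, move the point $z_2+\bar z_2-\overline{Z^{-1}(z_2)}$. Its
equation controls both the depth and the width of the pair, however large the
bootstrap constant is. Thus the constants in the wave estimates need not be
tracked.

\subsubsection{Borrowed ideas}
The retreat of the pair, the use of parity to control its width, and the time
integrability of its field are due to Su \cite{Su}; the role of the time
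derivative of that field is stressed in \cite{SSW}. The formulas for $b$ and $A$
go back to \cite{Wu97}. The quadratic coefficient $M$ and the smoothing of mixed
products are used in \cite{HIT}. Without vortices, $Pb$ is a multiple of the
quantity $\Theta^{(2)}$ of \cite{Wu20}, where its cubic equation and the
commutator $[D_t,X]$ appear; this suggested our unknowns. Our energy is a first
order form of the basic energy of \cite{Wu09}, and the auxiliary point above is
an interior analogue of the coordinate $\kappa$ of that paper.

\subsection{Outline of the paper}
Section~\ref{prelim} contains the tools and the conformal formulation.
Theorem~\ref{main} is proved in \S\ref{long}. Theorem~\ref{drift} is proved in
\S\ref{sdrift}, which is not needed for Theorem~\ref{main}.

\subsection{Notation and convention}
We use $\norm g_{H^r}^2=\norm g_{L^2}^2+\||D|^rg\|_{L^2}^2$ for $r>0$, and
$\norm g_{\dot H^r}=\||D|^rg\|_{L^2}$. Constants in $\lesssim$ and $O(\cdot)$
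depend only on $s$. The operators $P$ and $\Pb=I-P$ project onto negative and
positive frequencies. We call $g$ holomorphic if $g=Pg$, and then also write
$g$ for its extension to the lower half plane. Note that
$\overline{\Pb g}=P\bar g$.

\section{Preliminaries and basic analysis}\label{prelim}

\subsection{Elementary estimates}

\begin{lemma}\label{tools}
Let $r\ge0$ and $j=j_1+\dots+j_m$, and let $k$ be holomorphic. Then
\begin{gather}
\norm{\partial^{j_1}g_1\cdots\partial^{j_m}g_m}_{H^r}\lesssim
\sum_i\norm{g_i}_{H^{j+r}}\prod_{l\ne i}\norm{g_l}_{H^1},\label{prod}\\
P[g\bar k]=P[(Pg)\bar k],\qquad
\norm{P[g\bar k]}_{H^r}+\norm{\Pb[gk]}_{H^r}\lesssim\norm g_{H^r}\norm k_{H^1},
\label{hankel}\\
|k(w)|\le d^{-1/2}\norm k_{L^2},\qquad |k'(w)|\le d^{-3/2}\norm k_{L^2}
\qquad\text{if }\Im w=-d<0.\label{interior}
\end{gather}
\end{lemma}

\begin{proof}
For \eqref{prod}, place all the Fourier weights on the largest input frequency,
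and use Young's inequality with $\|\widehat g\|_{L^1}\lesssim\norm g_{H^1}$. In
$P[g\bar k]$ the output frequency lies between the frequency of $g$ and zero,
so the weight can always be placed on $g$. Conjugation gives the bound for
$\Pb[gk]$. Fourier inversion and the Cauchy--Schwarz inequality give
\eqref{interior}.
\end{proof}

We use two standard consequences of the chain rule and interpolation. In both,
$r\ge2$ and $2r$ is an integer.
\begin{itemize}
\item[(C1)] If $k:\mathbb R\to\mathbb R$ is increasing and bi-Lipschitz,
composition with $k$ or $k^{-1}$ is bounded on $L^2$, $H^1$ and $\dot H^{1/2}$.
If also $k'-1\in H^{r-1}$, it is bounded on $H^{r'}$ for $0\le r'\le r$. The
bounds depend only on the corresponding norms of $k$.
\item[(C2)] Let $\Gamma$ be a curve with $|\Gamma_\al-1|\le\frac12$ and
$\norm{\Gamma_\al-1}_{H^{r-1}}\lesssim1$, at distance $\gtrsim d\ge\frac12$
from $z_1$ and $z_2$. Let $G$ be $(z-z_1)^{-1}(z-z_2)^{-1}$ or one of its
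derivatives in $z,x,y$. Then $\norm{G(\Gamma)}_{H^r}\lesssim d^{-3/2}$.
\end{itemize}
For (C2), note that each such $G$ is bounded on $\Gamma$ by a multiple of
$|\Gamma-z_1|^{-1}|\Gamma-z_2|^{-1}$, which is $O(d^{-3/2})$ in
$L^2\cap L^\infty$.

\subsection{Basic identities}
We pass to the Riemann mapping variable as in \cite{Wu97}. Define $h$ by
$z=Z\circ h$, and set
\begin{gather*}
W=Z-\al,\qquad Y=1/Z_\al,\qquad u=\bar z_t\circ h^{-1},\qquad
b=h_t\circ h^{-1},\qquad D_t=\partial_t+b\partial_\al,\\
A=1+a=|Z_\al|^2(\mathfrak ah_\al)\circ h^{-1},\qquad
\tilde f=F(Z),\qquad \tilde p=V(Z).
\end{gather*}
Then $\partial_t(g\circ h)=(D_tg)\circ h$, and \eqref{lag} gives
\begin{equation}\label{eqs}
D_tZ=\bar u,\qquad D_tu=i-iAY,\qquad D_tY=Y(b_\al-Y\bar u_\al).
\end{equation}
The functions $Y-1$, $W_\al$, $Z_t$ and $\tilde f$ are holomorphic. We split
\[
u=\tilde f+\tilde p=R+q,\qquad R=Pu,\qquad q=\Pb u=\Pb\tilde p .
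\]
Since $YZ_t=Y\bar u-b$ is holomorphic and $b$ is real and odd,
\begin{equation}\label{b}
b=B+\bar B,\qquad B:=P[u\bar Y]=R+P[R(\bar Y-1)],\qquad Z_t=\bar q-B-P[bW_\al].
\end{equation}
The last identity is the projection of $Z_t=\bar u-bZ_\al$. Next, \eqref{eqs}
gives $a=W_\al+iZ_\al D_tu$, and $Z_\al D_tu=Z_\al u_t+(\bar u-Z_t)u_\al$.
Therefore
\begin{equation}\label{a}
\Pb a=i\Pb[\bar uu_\al+Z_\al q_t-Z_tq_\al],\qquad a=2\Re\Pb a .
\end{equation}
Finally, put $\rho=|Y|^2-1$, $X=(1+\rho)\partial_\al$,
$M=b_\al-2\Re(\bar Yu_\al)$, and
\begin{align*}
S_1&=P[u\bar Y_\al]=P[R\bar Y_\al],\\
S_2&=\Pb[u_\al\bar Y]=\Pb[R_\al(\bar Y-1)]+q_\al\bar Y,\\
S_3&=\Pb[u\bar Y]=\Pb[R(\bar Y-1)]+q\bar Y .
\end{align*}
Differentiating $B$ gives $B_\al=\bar Yu_\al+S_1-S_2$. With \eqref{eqs} we get
\begin{gather}
b_\al-\bar Yu_\al=\bar B_\al+S_1-S_2,\qquad M=2\Re(S_1-S_2),\label{M}\\
D_t\rho=Xb+(1+\rho)M,\qquad [D_t,X]=MX.\label{comm}
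\end{gather}

\subsection{The initial data}
Define
\[
N=N_s=\ep+\norm W_{\dot H^{1/2}}+\norm{Y-1}_{H^s}+\norm u_{H^{s+1/2}},
\qquad n=N_4 .
\]
Thus $\ep\le n\le2N$.

\begin{lemma}\label{data}
At $t=0$ we have $N\lesssim\ep$ and $\norm{h_\al-1}_{H^{s-1/2}}\lesssim\ep$.
\end{lemma}

\begin{proof}
The maximum principle gives $|F(z_2)|\lesssim\ep$. By \eqref{V}, (C2) and (A2),
\[
\norm p_{H^{s+1/2}}\lesssim|\lambda|x_0\le\ep,\qquad
\norm{p_t}_{H^s}\lesssim|\lambda|\ep+|\lambda|x_0(v_0+\ep)\lesssim\ep .
\]
So $\norm{z_t}_{H^{s+1/2}}+\norm{z_{tt}}_{H^s}\lesssim\ep$. Since
$\mathfrak az_\al=1-iz_{tt}$, the angle $\vartheta=\arg z_\al=\arg(1-iz_{tt})$
is $O(\ep)$ in $H^s$.

The interface is the graph of a function which is $O(\ep)$ in
$\dot H^{1/2}\cap\dot H^4$. Let $U$ be the harmonic function with finite
Dirichlet integral which equals $\Im z$ on $\Sigma$. The Dirichlet principle and
boundary regularity give $\norm{\nabla U}_{H^2(\Omega)}\lesssim\ep$. Let $\Phi$
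be holomorphic with $\Im\Phi=\Im z-U$. Then $\Phi'-1$ tends to zero at infinity
and is $O(\ep)$ in $L^\infty(\Omega)$ and in $L^2(\Sigma)$. As $\Phi$ is
bi-Lipschitz and real on $\Sigma$, it equals $Z^{-1}$ up to a real constant.
Hence $k=h^{-1}$ is bi-Lipschitz, $\log Z_\al\in L^2$ is holomorphic, and
\[
\log Z_\al=2iP[\vartheta\circ k],\qquad k'=|Z_\al|/|z_\al\circ k| .
\]
If composition with $k$ is bounded on $H^j$, $1\le j\le s$, these formulas show
that $\log Z_\al$ is $O(\ep)$ in $H^j$ and that $k'-1$ is $O(\ep)$ in
$H^{\min(j,s-1/2)}$. By (C1) and induction, both bounds hold for $j=s$, and
composition with $k$ or $h$ is bounded on $H^{s+1/2}$. This controls $Y-1$,
$u=\bar z_t\circ k$ and $h_\al-1$. Lastly $\Im W=(\Im z)\circ k$ is $O(\ep)$ in
$\dot H^{1/2}$, and $W_\al=2iP\Im W_\al$.
\end{proof}

The same construction applies at later times, as long as $n$ is small. It shows
that $n$ and $N$ are finite and continuous in $t$.

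\section{Long time behavior for small data}\label{long}

\subsection{The bootstrap assumption}
Let $K\ge1$, let $T<T^*$ satisfy $T\le(K\ep)^{-2}$, and assume
\begin{equation}\label{boot}
n\le K\ep,\qquad N\le1\qquad\text{on }[0,T].
\end{equation}
We take $\ep$ small in terms of $s$ and $K$. \emph{Implicit constants do not
depend on $K$.}

\begin{proposition}\label{apriori}
Under \eqref{boot}, $N\le C_s\ep$ on $[0,T]$, where $C_s$ depends only on $s$.
\end{proposition}

To make $\delta_0$ independent of $s$ we need estimates that are linear in $N$.
They are obtained by using, at each fixed time, the norms
\[
|g|_r=\norm g_{H^{4+r}}+\frac nN\norm g_{H^{s+r}} .
\]
We write $g=O_r(c)$ for $|g|_r\lesssim c$. For $r\in\{0,\frac12\}$,
Lemma~\ref{tools} shows that $|\cdot|_r$ is an algebra norm up to a constant,
and that \eqref{hankel} holds with $|\cdot|_r$ in place of $H^r$. Our unknowns
are
\[
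\theta=B-\bar q,\qquad \eta=P\rho=Y-1+P|Y-1|^2 .
\]
From the definitions and \eqref{hankel},
\begin{equation}\label{sizes}
\begin{gathered}
Y-1,\ W_\al,\ \rho,\ \eta,\ Z_t=O_0(n),\qquad u,\ R,\ B,\ b,\ \theta=O_{1/2}(n),\\
\eta-(Y-1)=O_0(n^2),\qquad B-R,\ S_1=O_{1/2}(n^2).
\end{gathered}
\end{equation}

\subsection{The motion of the point vortices}
Write $w=Z^{-1}(z_2)=\ell-id$. Since $Z_\al=1+O(n)$ in the whole half plane, $Z$
distorts distances by a factor $1+O(n)$. In particular $\ell=(1+O(n))x$ and
$\dist(z_j,\Sigma)=(1+O(n))d$.

\begin{lemma}\label{motion}
On $[0,T]$ we have $x_0/2\le x\le2x_0$, $d\ge(3+v_0t)/4$,
$|\dot x|\lesssim nx_0$ and $|\dot y|\lesssim v_0+n$.
\end{lemma}

\begin{proof}
We have $d(0)\ge\frac34$. By continuity we may assume $x_0/2\le x\le2x_0$ and
$d\ge\frac12$, provided that we improve these bounds. Differentiating
$z_2=Z(w,t)$ gives $\dot w=Y(w)\dot z_2-(YZ_t)(w)$. So the point
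$z^*=z_2+\bar z_2-\bar w=2x-\ell-id$ satisfies
\begin{equation}\label{zstar}
\dot z^*=-iv+\overline{\cG(w)}-\overline{(Y(w)-1)\dot z_2},\qquad
\cG:=\tilde f+YZ_t .
\end{equation}
The wave cancels in $\cG$. Indeed $\tilde f=R-P\tilde p$, while
$YZ_t=\bar q-R+O(n^2)$ in $L^2$ by \eqref{b}. Thus
$\norm\cG_{L^2}\le2\norm{\tilde p}_{L^2}+Cn^2$. As
$\int|\al-w|^{-4}d\al=\pi/(2d^3)$, we have
$\norm{\tilde p}_{L^2}\le\frac12|\lambda|xd^{-3/2}$. Moreover
$|\lambda|x\le8\pi x_0^2v_0\le v_0/300$ and $n^2+nv_0\le2K^2\ep v_0$. Hence
\[
\norm\cG_{L^2}\le\frac{v_0}{300}d^{-3/2}+CK^2\ep v_0,\qquad
\|\tilde f\|_{L^2}\lesssim n,\qquad |\dot z_2|\lesssim v_0+n .
\]
By \eqref{interior}, the imaginary part of \eqref{zstar} gives
\[
\dot d\ge\frac{v_0}2-\frac{v_0}{75}-CK^2\ep v_0\ge\frac{v_0}4 .
\]
This proves the bound for $d$.

The functions $\Re\tilde f$, $\Re\cG$ and $\Im Y$ vanish on the imaginary axis.
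By \eqref{interior}, their values at $w$ are at most $\ell d^{-3/2}$ times the
$L^2$ norms of $\tilde f$, $\cG$ and $Y-1$. In particular
$|\dot x|=|\Re\tilde f(w)|\lesssim n\ell d^{-3/2}$. The real part of
\eqref{zstar}, with $\ell\le2(2x-\ell)$, now gives
\[
\Big|\frac d{dt}\log(2x-\ell)\Big|\le\frac{v_0}{150}d^{-3}+CK^2\ep v_0d^{-3/2}.
\]
Since $\int v_0d^{-3}dt\le4$ and $\int v_0d^{-3/2}dt\lesssim1$, the integral of
the right side is below $\frac1{10}$. As $2x-\ell=(1+O(n))x$, this improves the
bounds for $x$.
\end{proof}

\subsection{The vortex field and the quantity $A$}
Set
\[
\mu=|\lambda|x_0,\qquad \sigma=(1+v_0t)^{-3/2},\qquad \gamma=n^2+v_0\sigma .
\]
By (A2), (A3) and \eqref{boot},
\begin{equation}\label{param}
\mu+\mu v_0\lesssim\ep,\qquad \mu\le|\lambda|\le\min(1,v_0),\qquad
\int_0^T\gamma\,dt\le3,\qquad \int_0^T\mu\sigma\,dt\lesssim x_0^2 .
\end{equation}
In particular $\mu\sigma\lesssim\min(n,\gamma)$ and
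$\mu(v_0+n)\sigma\lesssim n\min(1,\gamma)$.

\begin{lemma}\label{vortex}
On $[0,T]$ we have
\begin{gather}
\norm{\tilde p}_{H^{s+1}}+\norm q_{H^{s+2}}\lesssim\mu\sigma,\qquad
\norm{q_t}_{H^{s+1}}\lesssim\mu(v_0+n)\sigma,\qquad
\norm{D_t\tilde p}_{H^s}\lesssim\ep,\label{q}\\
Pa=-iP[R\bar R_\al]+O_{1/2}(\mu(v_0+n)\sigma),\qquad
\norm{D_tA}_{L^\infty}\lesssim\gamma .\label{A}
\end{gather}
Consequently $a=O_{1/2}(\min(n,\gamma))$ and $S_2,S_3,M=O_0(\gamma)$.
\end{lemma}

\begin{proof}
By \eqref{V}, (C2) and Lemma~\ref{motion}, for $j\le2$,
\[
\|\partial_z^jV(Z)\|_{H^{s+1}}\lesssim\mu\sigma,\qquad
\|\partial_z^jV_t(Z)\|_{H^{s+1}}\lesssim\mu(v_0+n)\sigma .
\]
Now $q_\al=\Pb[V_z(Z)Z_\al]$, $q_t=\Pb[V_t(Z)+V_z(Z)Z_t]$ and
$D_t\tilde p=V_t(Z)+V_z(Z)\bar u$. Since $W_\al$ and $Z_t$ are holomorphic,
\eqref{hankel} yields \eqref{q}. In \eqref{a} we have
$\Pb[\bar uu_\al]=\Pb[\bar RR_\al+\bar uq_\al]$. So \eqref{hankel} and \eqref{q}
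give the first part of \eqref{A}, and the bounds for $a,S_2,S_3,M$.

It remains to bound $a_t$. By \eqref{eqs}, $D_t\tilde f=i-iAY-D_t\tilde p$ is
$O(n)$ in $L^2$. So are the holomorphic functions $F_z(Z)=Y\tilde f_\al$ and
$F_t(Z)=D_t\tilde f-\bar uF_z(Z)$. Differentiating the equation for $z_2$ and
using \eqref{interior}, we find $|\ddot z_2|\lesssim n(1+v_0)$. Hence
\[
\norm{V_{tt}(Z)}_{H^1}\lesssim
\big(|\lambda|n(1+v_0)+\mu(v_0+n)^2\big)\sigma\lesssim v_0\sigma .
\]
By \eqref{eqs} and \eqref{b}, the functions $u_t,Y_t,b_t$ are $O(n)$ in $H^3$,
and $Z_{tt}=\partial_t(\bar u-bZ_\al)$ is $O(n)$ in $H^2$. It follows that
\[
q_{tt}=\Pb\big[V_{tt}(Z)+2V_{tz}(Z)Z_t+V_{zz}(Z)Z_t^2+V_z(Z)Z_{tt}\big]
\]
is $O(v_0\sigma)$ in $H^1$. Differentiating \eqref{a} in time now gives
$\norm{a_t}_{H^1}\lesssim\gamma$. Finally
$\norm{ba_\al}_{H^1}\lesssim n\gamma$.
\end{proof}

\subsection{The cubic structure}
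Write $g\in\cR_r$ if $Pg=O_r(n\gamma)$ and $\Pb g=O_r(\gamma)$.

\begin{proposition}\label{cubic}
We have
\begin{align}
D_t\theta+iA\eta&\in\cR_{1/2},& D_t\eta-X\theta&\in\cR_0,\label{sys}\\
D_tW+A\theta&\in\cR_{1/2},& D_t\theta-iXW&\in\cR_0.\label{sysW}
\end{align}
\end{proposition}

\begin{proof}
We use \eqref{hankel}, \eqref{sizes} and Lemma~\ref{vortex} throughout. The
antiholomorphic parts of the expressions in \eqref{sys} are
\[
\Pb[b\theta_\al+ia\eta]=O_{1/2}(n^2),\qquad
\Pb[b\eta_\al-\rho\theta_\al]=O_0(n^2).
\]
We turn to the holomorphic parts.

\emph{The equation for $\theta$.} We have $u\bar Y=B+S_3$. By \eqref{eqs} and
\eqref{M},
\[
D_t(u\bar Y)=i(\bar Y-1)-ia-iA(\eta+\bar\eta)+(B+S_3)(\bar B_\al+S_1-S_2).
\]
Apply $P$, which annihilates $\bar Y-1$, $\bar\eta$, $\partial_tS_3$ and
$S_3(\bar B_\al-S_2)$. Since $\theta=u\bar Y-S_3-\bar q$, we obtain
\begin{align*}
P[D_t\theta+iA\eta]={}&\big(P[B\bar B_\al]-iPa\big)\\
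&+P\big[BS_1+S_1S_3-BS_2-ia\bar\eta-b\,\partial_\al S_3-D_t\bar q\big].
\end{align*}
The first line is $O_{1/2}(n\gamma)$, by \eqref{A} and $B-R=O_{1/2}(n^2)$. So is
each term of the second line. For $BS_1$ and $D_t\bar q$ this follows from the
algebra property and \eqref{q}. Each of the other four has an antiholomorphic
second factor, which \eqref{hankel} measures only in $H^1$.

\emph{The equation for $\eta$.} We have $\eta=\rho-\bar\eta$ and
$b=\theta+\bar q+\bar B$. So \eqref{comm} gives
\[
P[D_t\eta-X\theta]=\bar q_\al+P[\eta\bar B_\al]-P[B\bar\eta_\al]+PM
+P[\rho(\bar q_\al+M)].
\]
The last term is $O_0(n\gamma)$. By \eqref{M},
$PM=P[R\bar Y_\al]-P[(Y-1)\bar R_\al]-\bar q_\al Y$. The remaining terms
therefore add up to
\[
\bar q_\al(1-Y)+P[\eta\bar B_\al-(Y-1)\bar R_\al]+P[R\bar Y_\al-B\bar\eta_\al].
\]
This is $O_0(n\gamma)$, by the second line of \eqref{sizes}.

\emph{The equations for $W$.} By \eqref{b},
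$D_tW+A\theta=\Pb[bW_\al]+a\theta$, which is in $\cR_{1/2}$. Since
$XW=\bar Y-|Y|^2$, we have $PXW=-\eta$. Thus $XW+A\eta=\Pb[\rho W_\al]+a\eta$
is in $\cR_0$, and the last claim follows from \eqref{sys}.
\end{proof}

\subsection{A priori energy estimates}
Consider the pairs
\[
(\varphi,\psi)=(W,-i\theta),\qquad
(\varphi,\psi)=(X^k\theta,X^k\eta)\quad(0\le k\le s),
\]
and for each of them put $r_1=D_t\varphi+iA\psi$ and $r_2=D_t\psi-X\varphi$.

\begin{lemma}\label{high}
Each pair satisfies
\begin{equation}\label{rem}
\norm{Pr_1}_{H^{1/2}}+\norm{Pr_2}_{L^2}\lesssim\gamma N,\qquad
\norm{\Pb r_1}_{H^{1/2}}+\norm{\Pb r_2}_{L^2}\lesssim\gamma N/n .
\end{equation}
Moreover, for $0\le k\le s$,
\begin{equation}\label{flat}
\|X^k\theta-\partial^k\theta\|_{H^{1/2}}+\|X^k\eta-\partial^k\eta\|_{L^2}
\lesssim nN .
\end{equation}
\end{lemma}

\begin{proof}
For $(W,-i\theta)$, \eqref{rem} follows from \eqref{sysW}. For the other pairs,
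\begin{align*}
r_1&=X^k(D_t\theta+iA\eta)+[D_t,X^k]\theta-i[X^k,A]\eta,\\
r_2&=X^k(D_t\eta-X\theta)+[D_t,X^k]\eta .
\end{align*}
By \eqref{prod}, a product of derivatives of $g_1,\dots,g_m$ of total order at
most $s-1$ has $H^r$ norm $\lesssim(N/n)\prod|g_i|_{r-1}$, for
$r\in\{0,\frac12\}$. Each of the expressions
\[
(X^k-\partial^k)g,\qquad [D_t,X^k]g=\sum_{j<k}X^j(MX^{k-j}g),\qquad [X^k,A]\eta
\]
is a sum of such products, of total order $k-1$. Their factors are $(\rho,g_\al)$,
$(M,g_\al)$ and $(a_\al,\eta)$ respectively, together with further copies of
$\rho$. Their $H^r$ norms are therefore $O(N|g|_r)$, $O(\gamma|g|_rN/n)$ and
$O(\gamma N)$. This gives \eqref{flat}. Since $\partial^k$ commutes with $P$, it
also gives \eqref{rem}, by \eqref{sys}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{apriori}]
Let $\omega=A|Z_\al|^2=1+O(n)$. To each pair we attach the density
$e=\omega|\psi|^2+\Re(i\varphi_\al\bar\varphi)$ and its integral
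\[
\int\omega|\psi|^2d\al+\norm{P\varphi}^2_{\dot H^{1/2}}
-\norm{\Pb\varphi}^2_{\dot H^{1/2}} .
\]
Let $E$ be the sum of these integrals over all the pairs. By \eqref{flat},
\[
E=\norm W_{\dot H^{1/2}}^2+\norm\theta_{L^2}^2+\sum_{k=0}^s
\Big(\|\partial^k\eta\|_{L^2}^2+\|\partial^k\theta\|_{\dot H^{1/2}}^2\Big)
+O(nN^2).
\]
By \eqref{sizes} and \eqref{q}, $Y-1=\eta+O(nN)$ in $H^s$, and
$u=\theta+O(nN+\ep)$ in $H^{s+1/2}$. Hence $E+\ep^2$ is comparable to $N^2$.

From \eqref{comm} we get $D_t\omega+b_\al\omega=|Z_\al|^2(D_tA-AM)$. Also
$\omega X=A\partial_\al$. When we differentiate $e$, the two terms
$\pm2A\Re(\varphi_\al\bar\psi)$ cancel, and we are left with
\begin{equation}\label{local}
\begin{split}
e_t+(be)_\al-\partial_\al\Re(i\bar\varphi D_t\varphi)
={}&|Z_\al|^2(D_tA-AM)|\psi|^2\\
&+2\Re(\omega\bar\psi r_2+i\varphi_\al\bar r_1).
\end{split}
\end{equation}
Integrate in $\al$. For $k=s$ this is justified by mollifying
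$(\varphi,\psi)\in\dot H^{1/2}\times L^2$: the coefficients $b,a,\rho$ lie in
$H^4$, so Friedrichs' lemma applies to their commutators with the mollifier.

The first term on the right contributes $O(\gamma N^2)$, by
Lemma~\ref{vortex}. Replacing $\omega$ by $1$ in the second costs
$O(n\cdot N\cdot\gamma N/n)$. What remains splits, by orthogonality, into a
pairing of holomorphic parts and a pairing of antiholomorphic parts. By
\eqref{rem} the former is $O(N\cdot\gamma N)$. By \eqref{flat},
$\norm{\Pb\varphi}_{\dot H^{1/2}}+\norm{\Pb\psi}_{L^2}\lesssim nN$, so the
latter is $O(nN\cdot\gamma N/n)$. Therefore
\[
\Big|\frac{dE}{dt}\Big|\lesssim\gamma(E+\ep^2).
\]
Since $\int_0^T\gamma\,dt\le3$, Gr\"onwall's inequality and Lemma~\ref{data}
complete the proof.
\end{proof}

\subsection{Return to Lagrangian coordinates: proof of Theorem~\ref{main}}
The first bound in (A2) also holds with $4$ in place of $s$, up to a harmless
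factor $2$. So Proposition~\ref{apriori} applies with both exponents. Choose
$K=2C_4$ and $\delta_0=K^{-2}$, where $C_4\ge1$ is its constant for the exponent
$4$. Then \eqref{boot} improves to $n\le K\ep/2$ and $N\le C_s\ep\le\frac12$. By
continuity, $N\lesssim\ep$ for all $t\le\delta_0\ep^{-2}$ with $t<T^*$.

From $h_t=b\circ h$ and \eqref{comm},
\begin{equation}\label{h}
\partial_t\big(\log h_\al-\log|Y|^2\circ h\big)=-M\circ h .
\end{equation}
Here $\int\norm M_{H^s}dt\lesssim\int\gamma\,dt\lesssim1$. Hence $h$ is
uniformly bi-Lipschitz. If composition with $h$ is uniformly bounded on $H^j$,
$1\le j\le s$, then \eqref{h} and Lemma~\ref{data} bound $h_\al-1$ in
$H^{\min(j,s-1/2)}$. By (C1) and induction, composition with $h$ is uniformly
bounded on $H^r$ for $0\le r\le s+\frac12$.

The functions $u$ and $\tilde f=u-\tilde p$ are $O(\ep)$ in $H^{s+1/2}$. The
functions $D_tu=i-iAY$ and $D_t\tilde f=D_tu-D_t\tilde p$ are $O(\ep)$ in $H^s$.
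Composing with $h$ gives the same bounds for $\bar z_t$, $f$, $\bar z_{tt}$ and
$f_t$, and so proves \eqref{mainbound}. The curve $z=Z\circ h$ is uniformly
chord-arc, and $\mathfrak a|z_\al|=(A|Y|)\circ h\ge\frac12$.
Lemma~\ref{motion} gives the stated bounds for the vortices. None of the
quantities in the continuation criterion can become unbounded, so
$T^*>\delta_0\ep^{-2}$. \qed

\begin{remark}\label{zeta}
The curve estimated in \cite{Su} is $\zeta=z\circ\kappa^{-1}$, where
$\kappa=2\Re z-h$ is Wu's coordinate. Since $\kappa=(\al+2\Re W)\circ h$, we have
$\zeta-\al=-\bar W\circ(\al+2\Re W)^{-1}$. By (C1), this is $O(\ep)$ in
$\dot H^{1/2}\cap\dot H^{s+1}$.
\end{remark}

\section{The Lagrangian drift: proof of Theorem~\ref{drift}}\label{sdrift}

From now on $t\le\delta_0\ep^{-2}$, and $n$ and $N$ are comparable to $\ep$. By
\eqref{param}, a term of size $\ep\gamma+\mu\sigma$ has time integral
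$O(\ep+x_0^2)$.

\subsection{The upper bound at high frequencies}
Let $a_0=2\Re(-iP[R\bar R_\al])$. By \eqref{eqs}, $R_t=-i(Y-1)+O(\gamma)$ in
$H^{s-1/2}$. So by \eqref{hankel} and \eqref{M}, in the same space,
\[
D_ta_0=2\Re P[R\bar Y_\al-(Y-1)\bar R_\al]+O(\ep\gamma)
=M+O(\ep\gamma+\mu\sigma).
\]
Insert this in \eqref{h} and integrate in time. Since $z_\al=h_\al Z_\al\circ h$,
we get $\norm{z_\al-1}_{H^{s-1/2}}\lesssim\ep+x_0^2$. It remains to bound the
$\dot H^{1/2}$ norm of $z-\al$ at frequencies $|\xi|\le1$.

\subsection{The upper bound at low frequencies}
We have $z-\al=\kappa-\al-\bar W\circ h$. By (C1), $\bar W\circ h$ and
$\kappa(\cdot,0)-\al$ are $O(\ep)$ in $\dot H^{1/2}$. From
$D_tW=-\theta+\Pb[bW_\al]$ and $W_\al=-\eta+O(\ep^2)$ we obtain, in $H^1$,
\[
\kappa_t=2\Re\big(q+\Pb[bW_\al]\big)\circ h
=-2\Re P[\theta\bar\eta]\circ h+O(\ep\gamma+\mu\sigma).
\]
With $H=i(P-\Pb)$ we have
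$2\Re P[\theta\bar\eta]=\Re(\theta\bar\eta)+H\Im(\theta\bar\eta)$. Since
$\theta_t=-i\eta+O(\gamma)$,
\[
H\Im(\theta\bar\eta)=-\tfrac12D_tH|\theta|^2+O(\ep\gamma)\qquad\text{in }H^1 .
\]
This term contributes $O(\ep)$ to $\kappa$. We are left with
\[
\chi=\int_0^t\Re(\theta\bar\eta)\circ h\,d\tau,\qquad
\norm\chi_{L^2}\lesssim\ep^2t\lesssim1 .
\]

The integrand is an energy flux. Indeed, take $(\varphi,\psi)=(\theta,\eta)$ in
\eqref{local}. Then $\Re(i\bar\theta D_t\theta)=\Re(\theta\bar\eta)+O(\ep\gamma)$
in $H^1$. The right side of \eqref{local} is $O(\ep^2\gamma)$ in $L^1$, except
for the terms $\bar\eta\,\Pb r_2$ and $\theta_\al\overline{\Pb r_1}$. Up to
conjugation, each of these is a product of two holomorphic functions $k_1,k_2$,
and
\[
\norm{k_1k_2}_{\dot H^{-1/2}}\lesssim\norm{k_1}_{L^2}\norm{k_2}_{L^2}.
\]
This follows from the Cauchy--Schwarz inequality, as the convolution
$\widehat k_1*\widehat k_2(\xi)$ is an integral over an interval of length
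$|\xi|$. So the two exceptional terms are $O(\ep\gamma)$ in $\dot H^{-1/2}$.

The map $g\mapsto h_\al\,g\circ h$ is bounded on $L^1$ and, by duality, on
$\dot H^{-1/2}$. It sends $e_t+(be)_\al$ to $\partial_t(h_\al\,e\circ h)$. Apply
it to \eqref{local} and integrate in time. Since $\norm e_{L^1}\lesssim\ep^2$,
we find
\[
\chi_\al=g_1+g_2,\qquad \norm{g_1}_{L^1}\lesssim\ep^2,\qquad
\norm{g_2}_{\dot H^{-1/2}}\lesssim\ep .
\]
Use this for $\ep^2\le|\xi|\le1$, and the $L^2$ bound for $|\xi|\le\ep^2$. Then
\[
\int_{|\xi|\le1}|\xi||\widehat\chi|^2d\xi
\lesssim\ep^2+\ep^4\log(1/\ep)\lesssim\ep^2 ,
\]
which proves part (1).

\subsection{The lower bound}
For the data in part (2) we have $v_0=50\ep$, $\mu\le c_0\ep/2$ and
$\lambda^2=O(\ep^2)$. At $t=0$ we have $Z=\al$, $R=b=0$ and $Z_t=\bar q$, and
$V_t(Z)$ is $O(\ep^2)$ in $H^s$. The initial acceleration is determined by
\eqref{a}, which gives $f_t=-ia-D_t\tilde p=O(\ep^2)$ in $H^s$. So the
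hypotheses of \cite[Theorem 3]{Su} hold for small $\ep$.

By symmetry $h(0,t)=0$. By \eqref{M}, $M=-2\Re q_\al+O(\ep^2)$ in $L^\infty$.
Therefore \eqref{h} gives
\[
\log|z_\al(0,\ep^{-1})|=2\int_0^{1/\ep}\Re q_\al(0,t)\,dt+O(\ep).
\]
The function $q=\Pb[V(Z)]$ is the sum of the principal parts of $V(Z)$ at its
poles $w$ and $-\bar w$:
\[
q=\frac{i\lambda}{2\pi}\Big(\frac{Y(w)}{\al-w}-\frac{Y(-\bar w)}{\al+\bar w}\Big).
\]
As $Y=1+O(\ep)$ and $\lambda=O(\ep)$, it follows that
\[
q_\al(0,t)=\frac{2\lambda\ell d}{\pi(d^2+\ell^2)^2}+O(\ep^2).
\]
For $t\le\ep^{-1}$, Lemma~\ref{motion} and \eqref{zstar} show that
$x_0/3\le\ell\le3x_0$ and $\dot d\le3v_0$, so $\frac34\le d\le152$. Hence
$\Re q_\al(0,t)\le-c\ep x_0^2+C\ep^2$, and
$\log|z_\al(0,\ep^{-1})|\le-2cx_0^2+C\ep$. This proves part (2). Since
$\norm{z_\al-1}_{L^\infty}\lesssim\||D|^{1/2}(z-\al)\|_{H^s}$, the latter norm
is not $O(\ep)$ when $x_0$ is fixed and $\ep\to0$. \qed

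\end{document}
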